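\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Matrices of Barvinok rank four]{Recognizing matrices of Barvinok rank four in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix has Barvinok rank at most $k$ if it is a min-plus product of two matrices with inner dimension $k$. Barvinok asked whether this can be tested in polynomial time for fixed $k$. Such a test is known for $k\le3$, whereas Shitov proved the problem NP-complete for $k\ge7$. We settle the case $k=4$ by giving a deterministic polynomial-time algorithm, which also finds a factorization. A box covering theorem reduces the problem either to $2$-satisfiability or to the case where two of the four rank one summands are given. In that case the remaining choices are binary and can be arranged along a line. A planarity argument shows that distant choices interact through a single real parameter, and we make them by dynamic programming.
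\end{abstract}

\maketitle

\section{Introduction}

The operations $a\oplus b=\min(a,b)$ and $a\odot b=a+b$ turn $\R$ into the \emph{tropical semiring}, over which matrices are added and multiplied by the usual formulas. The \emph{Barvinok rank} of a $d\times n$ matrix $A$, also called its factor rank or combinatorial rank, is the least $k$ such that $A=B\odot C$ for a $d\times k$ matrix $B$ and a $k\times n$ matrix $C$. Equivalently, $A$ is the entrywise minimum of $k$ matrices of the form $(b_i+c_j)$.

The notion comes from optimization, where some hard problems become tractable once the cost matrix is presented as a tropical sum of boundedly many rank one matrices \cite{Barvinok,BFJTWW}. This led Barvinok \cite{Barvinok} to ask in 1993 whether, for fixed $k$, matrices of rank at most $k$ can be recognized in polynomial time. Develin, Santos and Sturmfels repeated the question in \cite[\S~8]{DSS}.

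For $k\le2$ there is a linear-time algorithm \cite{CRW,DSS}. Shitov found a polynomial-time algorithm for $k=3$ \cite{Shitov3}, and he proved that the problem is NP-complete for every $k\ge7$ \cite{Shitov7}. This left $k=4$ as the first open case. The analogous problem for metrics, isometric embedding in $\ell_\infty^k$, is polynomial for $k=2$ and NP-complete already for $k=3$, as shown by Edmonds \cite{Edmonds}.

We prove two theorems, the second being the main step towards the first.

\begin{theorem}\label{th:main}
There is a deterministic polynomial-time algorithm which decides whether a rational matrix has Barvinok rank at most $4$ and, if it does, finds a factorization with inner dimension $4$.
\end{theorem}

\begin{theorem}\label{th:two}
Given a rational matrix $A$ and rational matrices $A_3,A_4\ge A$ of Barvinok rank one, one can find in polynomial time matrices $A_1,A_2$ of Barvinok rank one with $A=A_1\oplus A_2\oplus A_3\oplus A_4$, or decide that there are none.
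\end{theorem}

The running time is polynomial in the binary length of the input, but the exponent is enormous and we have not tried to reduce it. The cases $k=5,6$ are not treated here.

Besides shortest paths and $2$-satisfiability, the only result we rely on is a covering theorem of B\'ar\'any and Lehel \cite{BL}. We also borrow two ideas. Lemma~\ref{le:metric} is a finite version of the directed tight span \cite{HK}. Moreover, two rank one summands order the rows and columns by their difference, and exchanging the summands reverses the order. This description of rank two matrices \cite{Develin,HJ} is used in Lemmas~\ref{le:three} and~\ref{le:glue}, and the two types of Section~\ref{se:maincolour} are a local form of the reversal.

Section~\ref{se:colours} fixes the language. In Section~\ref{se:four}, Theorem~\ref{th:main} is deduced from Theorem~\ref{th:two}. Section~\ref{se:sweep} cuts the problem of Theorem~\ref{th:two} into pieces, which are solved in Section~\ref{se:window}.

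\section{Colours and difference constraints}\label{se:colours}

From now on, $A$ is the negative of the matrix to be factored. Its rows and columns are called \emph{vertices}, and a pair $(i,j)$ of a row and a column is an \emph{edge}. We write $a^+=\max(a,0)$.

\begin{definition}
A \emph{colour} of $A$ is a real function $g$ on the vertices with $g(i)-g(j)\le A_{ij}$ for all edges. It \emph{covers} the edges where equality holds. A function $g'$ \emph{dominates} $g$ if $g'\ge g$ on rows and $g'\le g$ on columns.
\end{definition}

Our task is to cover all edges by four colours. Observe that
\begin{equation}\label{eq:dom}
\text{if a colour $g'$ dominates $g$ and $g$ covers $(i,j)$, then $g'=g$ at $i$ and $j$.}
\end{equation}
The word \emph{dually} refers to exchanging rows with columns and negating all colours.

A \emph{difference constraint} $u-v\le w$ is viewed as an arc of weight $w$ from $u$ to $v$. A finite system of them is feasible if and only if it has no negative cycle. Its projection to a subset of the variables is described by the shortest paths between these variables, and all of this is computable in polynomial time \cite[Ch.~8]{Schrijver}. In particular, we can find a colour covering a given set of edges whenever there is one.

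Our arguments fix a solution which the algorithm does not see. An object depending on it is \emph{known} if it can be computed in polynomial time after a bounded number of correct guesses, each among polynomially many possibilities. Colours need only be known up to an additive constant. The algorithm tries all guesses, abandons a branch that fails or exceeds its time bound, and tests whatever comes out. Thus it suffices to show that the correct guesses lead to some solution.

\begin{lemma}\label{le:metric}
Let $X$ be the set of vertices. One can compute a function $d:X\times X\to\R$ with $d(x,x)=0$ and $d(i,j)=A_{ij}$ which satisfies the triangle inequality and has the following property. If four colours cover all edges, then there are functions $f_1,\dots,f_4$ on $X$ with
\[
d(x,y)=\max_\alpha\,(f_\alpha(x)-f_\alpha(y))\quad\text{for all $x,y\in X$.}
\]
\end{lemma}

\begin{proof}
Define vectors indexed by the columns $c$ by $u_i(c)=A_{ic}$ for a row $i$ and $u_j(c)=\max_i(A_{ic}-A_{ij})$ for a column $j$. Put $d(x,y)=\max_c(u_x(c)-u_y(c))$. Since $u_j(j)=0$ and $u_x(c)-u_x(j)\le u_j(c)$, we have $d(x,j)=u_x(j)$. Each $u_x$ is a maximum of translates of the $u_i$, so $u_x=\max_i(u_i-d(i,x))$. Hence for all $x,y$ there is an edge $(i,j)$ with
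\[
A_{ij}=d(i,x)+d(x,y)+d(y,j).
\]
Given a colour $g$, let $f(x)=\min_j(d(x,j)+g(j))$. Then $f$ dominates $g$, and $f(x)-f(y)\le d(x,y)$ for all $x,y$. If $g$ covers the edge $(i,j)$ above, then equality must hold.
\end{proof}

\section{From four colours to two}\label{se:four}

Fix $f_1,\dots,f_4$ as in Lemma~\ref{le:metric}. They are colours of the matrix $d$. Let $\kappa(x,y)$ be the nonempty set of $\alpha$ such that $f_\alpha$ covers $(x,y)$, and write $x\to y\to w$ if $d(x,y)+d(y,w)=d(x,w)$. We use constantly that
\[
x\to y\to w\iff\kappa(x,y)\cap\kappa(y,w)\ne\emptyset,
\]
in which case this intersection equals $\kappa(x,w)$. If $d(x,y)+d(y,x)=0$ with $x\ne y$, then the values at $x$ determine those at $y$, and we discard $y$. Thus $\kappa(x,y)$ and $\kappa(y,x)$ are disjoint for $x\ne y$.

Call a subset of $X$ \emph{resolved} if it is a union of boundedly many known sets, on each of which three colours are known.

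\subsection{Intervals}

\begin{theorem}[\cite{BL}]\label{th:BL}
For each $n$ there is a constant $N$ such that every finite set in $\R^n$ has a subset $Q$ of size at most $N$ with the following property: each point of the set lies in a closed axis-parallel box spanned by two points of $Q$.
\end{theorem}

We place $x\in X$ at the point $(f_\alpha(x)-f_\beta(x))_{\alpha<\beta}$ of $\R^6$. The set $\kappa(p,q)$ is determined by the signs of the coordinates of $p-q$. If $x$ lies in the box spanned by $p$ and $q$, then $\kappa(p,q)\subseteq\kappa(p,x)\cap\kappa(x,q)$, and likewise with $p,q$ exchanged. So $x$ belongs to the \emph{interval}
\[
[p,q]=\{x\in X: p\to x\to q\text{ and }q\to x\to p\}.
\]
Once $p$ and $q$ are guessed, the colours in $\kappa(p,q)\cup\kappa(q,p)$ are known on $[p,q]$.

\begin{lemma}\label{le:boxes}
The set $X$ is the union of a resolved set and boundedly many known intervals. For each of these intervals $I=[p',q']$ there are known points $p,q$ and a numbering of the colours such that, for all $x\in I$,
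\begin{equation}\label{eq:strict}
\kappa(p',q')=\kappa(p,x)=\kappa(x,q)=\{3\},\qquad
\kappa(q',p')=\kappa(q,x)=\kappa(x,p)=\{4\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:BL} to $X$, obtaining $Q$. Divide $X$ into boundedly many classes according to the signs of the coordinates of $x-q$ for all $q\in Q$, and apply the theorem again to each class. Then $X$ is covered by boundedly many sets $[p,q]\cap[p',q']$, where $p,q\in Q$, and $p',q'$ lie in a common class and in the box of $p,q$.

If $\kappa(p,q)$, $\kappa(q,p)$, $\kappa(p',q')$ and $\kappa(q',p')$ contain three colours in all, this set is resolved. Otherwise we may assume that they equal $\{3\},\{4\},\{3\},\{4\}$, respectively. As $3\in\kappa(p,p')$, we get $\kappa(p,q')=\{3\}$. Hence $\kappa(p,p')=\{3\}$, because $p'$ and $q'$ are in the same class. For $x\in[p',q']$ we have $3\in\kappa(p',x)$, so $\kappa(p,x)=\{3\}$. The other three equalities follow in the same way.
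\end{proof}

\begin{lemma}\label{le:three}
Suppose that three colours cover a matrix, and that two of them are known on the rows and two on the columns. Then an assignment of each edge to a colour covering it is known.
\end{lemma}

\begin{proof}
If a colour is known on both sides, we guess one edge that it covers, or that there is none, and obtain all of them. So we may assume that $a$ is known on the rows, $b$ on the columns and $c$ on both.

Call $(i,j)$ a candidate for $a$ if $i$ maximizes $a(i)-A_{ij}$. If $a$ covers some edge at $j$, then it covers exactly the candidates at $j$. Define candidates for $b$ dually. We need only consider an edge $(i,j)$ that is not covered by $c$ and is a candidate for both $a$ and $b$.

Among the rows at which $b$ covers no edge, guess a row $r$ maximizing $a-c$. If $r$ exists and $c$ does not cover $(r,j)$, then $a$ covers $(r,j)$, hence also $(i,j)$. Otherwise $b$ covers $(i,j)$. For if not, then $b$ covers no edge at $i$ and $a$ covers $(i,j)$. This gives $(a-c)(r)\ge(a-c)(i)>(a-c)(j)$, so $c$ does not cover $(r,j)$.
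\end{proof}

\begin{lemma}\label{le:interval}
Let $I$ satisfy \eqref{eq:strict}. Either $I$ is resolved, or there are known colours $f_3',f_4'$ which together with $f_1,f_2$ cover all pairs.
\end{lemma}

\begin{proof}
For $x\in I$ and $y\in X$ we can test whether $3$ or $4$ belongs to $\kappa(y,x)$ or $\kappa(x,y)$. For instance, $3\in\kappa(y,x)$ if and only if $y\to x\to q$. For $\alpha=3,4$, let $Y_\alpha$ be the set of $y$ such that $\alpha\notin\kappa(x,y)\cup\kappa(y,x)$ for all $x\in I$. Then $Y_\alpha$ is known, and $f_\alpha$ is known on $X\setminus Y_\alpha$. Say that $y$ is \emph{over} $x$ if $\kappa(y,x)\subseteq\{1,2\}$, and \emph{under} $x$ if $\kappa(x,y)\subseteq\{1,2\}$. Each $y\in Y=Y_3\cup Y_4$ is over or under each $x\in I$, and we can tell which.

Suppose that some $y\in Y_3$ is over one point of $I$ and under one. Since $4\in\kappa(q',x)\cap\kappa(x,p')$ for all $x\in I$, it is over $q'$ and under $p'$. The sets $\kappa(p',y)$ and $\kappa(y,q')$ are disjoint, because $\kappa(p',q')=\{3\}$. Say they are $\{1\}$ and $\{2\}$, respectively. If $y$ is over $x$, then $\kappa(y,x)$ contains $1$ when $p'\to y\to x$, and contains $2$ otherwise. If $y$ is under $x$, then $\kappa(x,y)$ contains $2$ when $x\to y\to q'$, and contains $1$ otherwise. So $I$ is resolved. The same goes for $y\in Y_4$.

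We may therefore write $Y$ as a disjoint union $Y^+\cup Y^-$, where the points of $Y^+$ are over every point of $I$ and under none, and conversely for $Y^-$. A point of $Y_3$ is then joined to $I$ by colour $4$, so $Y_3\cap Y_4=\emptyset$. Put $z=f_1-f_2$. For $y\in Y^+$ and $x\in I$,
\begin{equation}\label{eq:over}
d(y,x)=f_2(y)-f_2(x)+(z(y)-z(x))^+.
\end{equation}
Suppose that $z(y)>z(y')$ for some $y,y'\in Y^+$. By \eqref{eq:over}, the set of $x\in I$ with $z(x)<z(y)$ is a superlevel set of $d(y,x)-d(y',x)$, so it is known. We have $1\in\kappa(y,x)$ on this set and $2\in\kappa(y,x)$ on the rest of $I$. Again $I$ is resolved, and the same argument applies to $Y^-$.

There remains the case that $z$ is constant on $Y^+$ and on $Y^-$. By \eqref{eq:over} and its dual, $f_1$ and $f_2$ are known on each of these sets. Divide $X$ into five parts, namely $X\setminus Y$ and the sets $Y_\alpha\cap Y^\pm$, and consider the block of $d$ whose rows form one part and whose columns form one part. If both parts are $X\setminus Y$, we know which pairs $f_3$ and $f_4$ cover. Otherwise $z$ is constant on one side of the block. Then $\max_{\alpha=1,2}(f_\alpha(x)-f_\alpha(y))$ has the form $m(x)-m'(y)$, so it defines a single colour of the block, and this colour is known on any side contained in $Y$. Lemma~\ref{le:three} applies to it together with $f_3$ and $f_4$.

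Altogether we know sets $E_3,E_4$ of pairs, covered by $f_3$ and $f_4$ respectively, such that $f_1$ or $f_2$ covers every other pair. Let $f_3',f_4'$ be any colours of $d$ covering $E_3,E_4$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Suppose that one of the intervals in Lemma~\ref{le:boxes} is not resolved. Then Lemma~\ref{le:interval} provides two colours of $A$ which can be completed to four, and Theorem~\ref{th:two} completes them.

Otherwise $X$ is divided into boundedly many known classes, each with three known colours and one \emph{missing} colour. For each colour we set up the difference constraints $f_\alpha(x)-f_\alpha(y)\le d(x,y)$. There is one \emph{ground} variable for the additive constant on each class where $f_\alpha$ is known, and one variable for each other point. For any two classes and each colour known on both, we guess which pairs between them it covers, as in Lemma~\ref{le:three}, and add these equations. Each remaining pair $(x,y)$ is covered by the missing colour of $x$ or that of $y$. If the two coincide, we add the equation. If not, we have two \emph{alternatives}, each an equation involving a ground variable, and at least one of them is true.

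Imagine all true alternatives added. A simple path then uses boundedly many alternatives, since each is incident with a ground variable. For every ordered pair of ground variables of the same colour, guess the alternatives on a shortest path between them, and add those. Solve the resulting systems and fix the values of the ground variables. These values extend to a solution satisfying all true alternatives, because the distances between ground variables are the same with or without the other true alternatives.

The ground variables of each colour now form a single node, so a simple cycle uses at most two alternatives. Thus a set of alternatives is feasible as soon as any two of them are. Choosing one for each pair is an instance of $2$-satisfiability, solvable in polynomial time \cite{APT}. This proves Theorem~\ref{th:main}, given Theorem~\ref{th:two}.

\section{Sweeping the time axis}\label{se:sweep}

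Write the two given colours in Theorem~\ref{th:two} as $m+\tau$ and $m-\tau$, and replace $A_{ij}$ by $A_{ij}-m(i)+m(j)$. Then
\[
A_{ij}\ge|\tau_i-\tau_j|,
\]
and the edges still to be covered are those where the inequality is strict. We call them \emph{live}, and we call $\tau_x$ the \emph{time} of $x$. A \emph{solution} now means a pair of colours covering the live edges.

The \emph{slice} at time $t$ is the matrix
\[
M^t(i,j)=(A_{ij}-|\tau_i-t|-|\tau_j-t|)^+.
\]
For a function $g$ on the vertices, put $g^t(i)=g(i)-|\tau_i-t|$ on rows and $g^t(j)=g(j)+|\tau_j-t|$ on columns. If $g$ is a colour of $A$, then $g^t$ is a colour of $M^t$. An edge is \emph{alive at $t$} if $M^t(i,j)>0$. Such an edge is live, and $g$ covers it if and only if $g^t$ does. If $t$ lies weakly between $\tau_i$ and $\tau_j$, then $A_{ij}=M^t(i,j)+|\tau_i-\tau_j|$.

We regard a slice as an instance in which all times equal $t$. Every solution $\sigma$ gives a solution $\sigma^t$ of it. Let $D(t)$ be the largest entry of $M^t$, and call the edges attaining it \emph{longest} at $t$.

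\subsection{The main colour}\label{se:maincolour}
Suppose that all times lie in $[s,s']$, where $s=s'$ is allowed, and let $(h,g)$ be a solution. Suppose that finitely many edges covered by $h$ form a \emph{spine}, meaning that for each $t\in[s,s']$ one of them, $(i_t,j_t)$, satisfies
\[
A_{i_tj_t}-|\tau_{i_t}-t|-|\tau_{j_t}-t|=D(t).
\]
Put $H^+(t)=h^t(i_t)$ and $H^-(t)=h^t(j_t)$, so that $H^+-H^-=D$. Every row has $h^t(i)\le H^-(t)+D(t)$. Hence $H^+(t)=\max_ih^t(i)$, and dually $H^-(t)=\min_jh^t(j)$. Both functions have slopes in $[-1,1]$.

Assume that $h$ is known on a set of \emph{fixed} vertices which includes the ends of the spine edges. On fixed rows let $V=h$, and on fixed columns let $U=h$. On the other vertices let
\[
V(i)=\min_{j\text{ fixed}}(h(j)+A_{ij}),\qquad U(j)=\max_{i\text{ fixed}}(h(i)-A_{ij}).
\]
Then $h\le V$ on rows, $h\ge U$ on columns, and
\begin{equation}\label{eq:VU}
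\begin{aligned}
V^t(i)&\le H^-(t)+M^t(i,j_t)\le H^+(t),\\
U^t(j)&\ge H^+(t)-M^t(i_t,j)\ge H^-(t).
\end{aligned}
\end{equation}
A vertex is \emph{loose} if $h$ differs from $V$ or $U$ there. No edge between a loose vertex and a fixed vertex is covered by $h$. Let $\Gamma$ be the graph of edges with $V(i)-U(j)>A_{ij}$. Fixed vertices are isolated in it. By a \emph{component} we mean a connected component of $\Gamma$ with at least one edge.

\begin{lemma}\label{le:gamma}
Every edge $(i,j)$ of $\Gamma$ has exactly one loose end. If $t$ lies weakly between $\tau_i$ and $\tau_j$, then $(i,j_t)$ and $(i_t,j)$ are alive at $t$.
\end{lemma}

\begin{proof}
For such a $t$, \eqref{eq:VU} gives
\[
M^t(i,j)<V^t(i)-U^t(j)\le M^t(i,j_t)+M^t(i_t,j)-D(t).
\]
So both edges are alive. If $i$ and $j$ were both loose, then $g$ would cover both edges. This would imply $M^t(i,j_t)+M^t(i_t,j)\le M^t(i,j)+D(t)$, a contradiction. At least one end is loose, since $h$ is a colour.
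\end{proof}

Thus each component has a \emph{type}: it is $+$ if its columns are loose, and $-$ if its rows are loose. Given any vector $S$ of types, define $h_S$ from $V$ and $U$ as follows. In a component $K$ of type $+$, raise each $U(j)$ to $\max_{i\in K}(V(i)-A_{ij})$. In a component of type $-$, lower each $V(i)$ to $\min_{j\in K}(U(j)+A_{ij})$. The result is always a colour, and it agrees with $h$ on the fixed vertices. For the true types it dominates $h$, so we may assume that $h=h_S$.

\begin{example}
Consider the slice $\left(\begin{smallmatrix}4&3\\3&1\end{smallmatrix}\right)$, with $h$ fixed to be $4$ on the first row and $0$ on the first column. Then $V(2)=3$ and $U(2)=1$, so $\Gamma$ consists of the edge $(2,2)$. Type $+$ leaves only $(1,2)$ for the other colour, and type $-$ leaves only $(2,1)$.
\end{example}

\subsection{Cuts}
Return to a general instance. Choose polynomially many \emph{events}, including all times $\tau_x$, such that the functions $t\mapsto M^t(i,j)$ are linear and keep their order between consecutive events. Let the first and last events lie outside the range of $\tau$ and have $D=0$.

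\begin{definition}
An event $s$ is a \emph{cut} of a solution if $D(s)=0$, or if the colours can be named $h,g$ so that $h$ covers a longest edge $(i_s,j_s)$ and one of the following holds.
\begin{itemize}
\item[(i)] The colour $g$ covers a longest edge.
\item[(ii)] The colour $g$ covers three edges $(i_s,c)$, $(r,c)$, $(r,j_s)$ that are alive at $s$. They need not be distinct.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:cut}
If $s$ is a cut of $\sigma$, then a solution of $M^s$ dominating $\sigma^s$ is known.
\end{lemma}

\begin{proof}
If $D(s)=0$, constants will do. Otherwise we work in the slice and drop the superscripts. Apply Section~\ref{se:maincolour} with $i_s,j_s$ as the only fixed vertices.

There is at most one component of each type. Indeed, let $(i,j)$ and $(i',j')$ be edges of $\Gamma$ with loose columns. One of $V(i)-U(j')$ and $V(i')-U(j)$ is positive, say the first. It exceeds $h(i)-h(j')$. As $g$ covers $(i_s,j)$ and $(i_s,j')$, we also have
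\[
g(i)-g(j')\le M(i,j)+U(j)-U(j')<V(i)-U(j').
\]
Hence $M(i,j')<V(i)-U(j')$, which means $(i,j')\in\Gamma$. The other type is dual. So we may guess the types and assume that $h=h_S$ is known. Its values lie in $[h(j_s),h(i_s)]$.

Guess the set $E$ of one or three edges covered by $g$ in (i) or (ii). For each $y\in[h(j_s),h(i_s)]$, some $(r,c)\in E$ satisfies
\begin{equation}\label{eq:chain}
(h(r)-y)^++(y-h(c))^+\le M(r,c).
\end{equation}
In case (i) this holds because $M(r,c)=D$. In case (ii), take an edge for which $y$ lies between $h(r)$ and $h(c)$.

Let $N$ consist of the ends of $E$ and of the vertices joined to one of them by an alive edge that $h$ does not cover. Then $g$ is known on $N$. Put
\[
\hat g(i)=\min_{c\in N}(g(c)+M(i,c)),\qquad \hat g(j)=\max_{r\in N}(g(r)-M(r,j)).
\]
This function dominates $g$ and equals $g$ on $N$. It remains to check that $\hat g(i)-\hat g(j)\le M(i,j)$, which is clear if $i\in N$ or $j\in N$. Otherwise choose $y$ between $h(i)$ and $h(j)$, and then $(r,c)$ as in \eqref{eq:chain}. We obtain
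\[
M(i,c)+M(r,j)=(h(i)-h(c))^++(h(r)-h(j))^+\le M(i,j)+M(r,c),
\]
and so $\hat g(i)-\hat g(j)\le M(i,c)+M(r,j)-M(r,c)\le M(i,j)$.
\end{proof}

Call a vertex \emph{left} of $s$ if its time is less than $s$, and \emph{right} of $s$ otherwise. To \emph{move} a set of vertices to time $s$, we subtract $|\tau_x-s|$ from the entries at each moved vertex $x$ and replace negative entries by $0$. The time of $x$ becomes $s$, and a value $g(x)$ becomes $g^s(x)$.

A \emph{state} at $s$ is a solution $\Sigma$ of $M^s$, together with at most one right row and one right column \emph{marked} for each colour. Its \emph{truncation} is obtained as follows. Move all right vertices to $s$ and give them the values of $\Sigma$. Then duplicate each vertex marked for a colour, and worsen the value of the \emph{other} colour on the duplicate by $1$, downwards for a row and upwards for a column. The live edges at the duplicate can then be covered only by the colour for which it was marked. A pair $\lambda$ of functions on the left vertices \emph{fits} the state if it completes these values to a solution of the truncation. Here we may add a constant to each colour of $\Sigma$.

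\begin{lemma}\label{le:glue}
Let $s$ be a cut of $\sigma$. There is a known state with the following properties.
\begin{itemize}
\item[(a)] $\Sigma$ dominates $\sigma^s$, and the left part of $\sigma$ fits the state.
\item[(b)] If a vertex is marked for a colour, then in $\sigma$ this colour covers all edges at the vertex that are alive at $s$.
\item[(c)] If $\lambda$ fits the state, then we get a solution by using $\lambda$ before time $s$, $\Sigma$ at time $s$, and a translate of $\sigma$ after time $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\Sigma$ from Lemma~\ref{le:cut}, and normalize the constants throughout so that it dominates $\sigma^s$. Call a right vertex \emph{$\alpha$-only} if $\sigma^s$ and $\Sigma$ differ there in the colour other than $\alpha$. By \eqref{eq:dom}, all edges at such a vertex that are alive at $s$ are covered in $\sigma$ by colour $\alpha$. Mark for $\alpha$ the $\alpha$-only row with the largest value of $\sigma^s_\alpha$ and the $\alpha$-only column with the smallest. This gives (b), and (a) follows from \eqref{eq:dom}.

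In (c), both functions are colours because $\Sigma$ dominates $\sigma^s$. Live edges with two right ends remain covered, by \eqref{eq:dom}. Consider a live edge $(i,j)$ with $\tau_j<s<\tau_i$. The remaining cases are dual or immediate. In the truncation it is covered by $\lambda$ in some colour, say $2$. If $\sigma^s_2(i)=\Sigma_2(i)$, we are done. Otherwise $i$ is $1$-only, so $\sigma_1$ covers $(i,j)$. Let $r$ be the row marked for colour $1$. Since $\sigma_1^s(r)\ge\sigma_1^s(i)$, the edge $(r,j)$ is alive at $s$. It is covered by colour $1$ in $\sigma$ by (b), and also in the truncation because of the duplicate. Hence $\lambda_1(j)=\sigma_1(j)$, and $(i,j)$ is covered.
\end{proof}

\subsection{Proof of Theorem~\ref{th:two}}
The guesses in Lemma~\ref{le:glue} give a list of polynomially many states for each event. For each state we shall store at most one $\lambda$ that fits it. We extend $\lambda$ by $\Sigma$ to the vertices of time $s$. Call the stored pair \emph{good} if $\lambda$ extends to a solution $\sigma$ such that $\Sigma$ dominates $\sigma^s$ on the right vertices. If the state comes from a cut of some solution, then by Lemma~\ref{le:glue}(c) whatever is stored for it is good.

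Given a stored pair at $s$ and a state at $s'>s$, their \emph{window} is the truncation at $s'$ with all vertices of time at most $s$ moved to $s$. Let $X_0$ and $X_1$ be its sets of vertices of time $s$ and $s'$. On each of them both colours are prescribed up to additive constants, by $\lambda$ and by the state at $s'$, respectively. A solution of the window with these values extends $\lambda$ to a pair fitting the state at $s'$. We prove the following in the next section.

\begin{proposition}\label{pr:window}
Let the pair stored at $s$ be good, with extension $\sigma$. Let $s'$ be the next cut of $\sigma$, and take the state at $s'$ given by Lemma~\ref{le:glue}. Then a solution of the window with the prescribed values can be found in polynomial time.
\end{proposition}

The algorithm treats the events in increasing order. At the first it stores the empty $\lambda$ with the zero state. For each later state it tries the windows from all pairs stored so far, and it keeps one fitting $\lambda$ if any is found. To keep the numbers short, it recomputes $\lambda$ from the sets of edges covered in the truncation.

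If a solution exists, then the first stored pair is good, and by Proposition~\ref{pr:window} each good pair leads to a later one. So something is stored at the last event, where all vertices are left. That is a solution.

\section{Solving a window}\label{se:window}

We keep the hypotheses of Proposition~\ref{pr:window}. By Lemma~\ref{le:glue}(a), $\sigma$ and the state at $s'$ give a solution of the window. The slices at times in $[s,s']$ are those of the original instance, apart from the duplicates.

If $D$ vanishes at a point of $(s,s')$, then $s$ and $s'$ are consecutive events and the window has no live edge. In this case we only have to solve difference constraints. So assume that $D>0$ on $(s,s')$.

Between any two consecutive events choose an edge that is longest throughout. At an event in $(s,s')$, only one colour of $\sigma$ covers longest edges. Hence a single colour $h$ covers all the chosen edges, and they form a spine. Let $g$ be the other colour.

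The colour $h$ is known on the spine, since the rows of consecutive spine edges both maximize $h^t$ at the event $t$ between them. By \eqref{eq:dom}, the ends of the last spine edge take the values of the state at $s'$. The first spine edge either has an end in $X_0$, or its ends take the values of the stored state at $s$. So we know $h$ on the spine and on $X_0\cup X_1$, with a single additive constant. Declare these vertices fixed, and apply Section~\ref{se:maincolour}.

An edge of the window that is alive at some $t\in(s,s')$ and is not covered by $h$ comes from an edge covered by $g$ in $\sigma$. This follows from \eqref{eq:dom} and, for duplicates, from Lemma~\ref{le:glue}(b). Since there is no cut in $(s,s')$, we have the following for every event $t\in(s,s')$:
\begin{equation}\label{eq:nice}
\text{if $(i_t,c)$, $(r,c)$, $(r,j_t)$ are alive at $t$, then $h$ covers one of them.}
\end{equation}

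\subsection{Forced types}
Put $\rho_{ij}=\max(|\tau_i-\tau_j|,V(i)-U(j))$. The edges of $\Gamma$ are those with $A_{ij}<\rho_{ij}$. Call an edge \emph{long} if $A_{ij}>\rho_{ij}$. Long edges are live and must be covered by $g$. Every other live edge outside $\Gamma$ has $A_{ij}=V(i)-U(j)$.

If we learn the type of a component, we may \emph{absorb} it by replacing $V$ and $U$ by $h$ on its vertices. This removes it from $\Gamma$, preserves \eqref{eq:VU}, and may create new long edges.

\begin{lemma}\label{le:forced}
In polynomial time we can absorb components so that each remaining component $K$ has the following properties.
\begin{itemize}
\item[(a)] No long edge meets $K$.
\item[(b)] No live edge joins $K$ to another component.
\item[(c)] For each of the two types of $K$, some colour covers all long edges and all \emph{required} edges of $K$. These are the live edges meeting $K$ that $h_S$ does not cover when $K$ is given that type.
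\end{itemize}
\end{lemma}

\begin{proof}
We show that whenever a property fails, some type can be deduced. Let $j$ be a column of $K$ and let $t=\tau_j$, which is an event in $(s,s')$. Let $(r,j)$ be a live edge outside $\Gamma$ that $h$ does not cover.

Suppose that $K$ has type $-$, and let $(i,j)\in\Gamma$. By Lemma~\ref{le:gamma}, $g$ covers $(i,j_t)$, and it also covers $(r,j)$. With \eqref{eq:VU} this yields
\[
M^t(r,j_t)\ge M^t(r,j)+M^t(i,j_t)-M^t(i,j)>M^t(r,j)+U^t(j)-H^-(t).
\]
The right-hand side is positive and at least $V^t(r)-H^-(t)$. So $(r,j_t)$ is long and alive at $t$.

Suppose instead that $K$ has type $+$. Then $(i_t,j)$ is alive at $t$ and is not covered by $h$. By \eqref{eq:nice}, if $(r,j_t)$ is alive at $t$, then $h$ covers it.

In particular, if $(r,j)$ is long, then $K$ has type $-$ exactly when $(r,j_t)$ is long and alive at $t$. Long edges at rows of $K$ are treated dually.

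Next assume that (a) holds for all components, and let $(r,j)$ be live with $r$ in a component $K'\ne K$. We claim that $K'$ has type $+$. Otherwise $r$ is loose, so $h$ covers neither $(r,j)$ nor $(r,j_t)$. The latter edge is alive at $t$, since
\[
M^t(r,j_t)\ge V^t(r)-H^-(t)\ge V^t(r)-U^t(j)=M^t(r,j)>0,
\]
and it is not long. By the above, $K$ can have neither type.

Finally, if (a) and (b) hold for all components and (c) fails for one type of $K$, then $K$ has the other type.
\end{proof}

It remains to find types $S$ for the remaining components and a colour $g$ that covers the long and required edges and has the prescribed values on $X_0$ and $X_1$. Then $(h_S,g)$ solves the window. For a given $S$, this is a system of difference constraints. For type $+$, the required edges of $K$ are the live edges $(r,j)$ with $r\notin K$ and $j\in K$, which we call \emph{outer}, and some edges inside $K$.

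\subsection{A planar model}
Let
\[
\Omega=\{(\tau,y): s\le\tau\le s',\ H^-(\tau)\le y\le H^+(\tau)\},\qquad
\rho(p,q)=\max(|\tau_p-\tau_q|,\,y_p-y_q).
\]
Then $\rho$ satisfies the triangle inequality, and line segments are geodesics. Vertical retraction onto the region between two graphs with slopes in $[-1,1]$ does not increase $\rho$. So any two points of such a region are joined by a polygonal geodesic inside it. A function $G$ is \emph{Lipschitz} if $G(p)-G(q)\le\rho(p,q)$ for all $p,q$.

Let $p_i$ and $p_j$ be the retractions of $(\tau_i,V(i))$ and $(\tau_j,U(j))$ onto $\Omega$. By \eqref{eq:VU}, rows can only move up and columns only down, and $\rho(p_i,p_j)=\rho_{ij}$. Vertices of components and of the spine do not move.

For a component $K$, put
\[
u_K(\tau)=\min_{j\in K}(U(j)+|\tau-\tau_j|),\qquad v_K(\tau)=\max_{i\in K}(V(i)-|\tau-\tau_i|).
\]
Its \emph{cones} $Z_K^+$ and $Z_K^-$ are the parts of $\Omega$ where $y>u_K(\tau)$ and $y<v_K(\tau)$, respectively. A row $r\notin K$ has a live edge to $K$ if and only if $p_r\in Z_K^+$.

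As $K$ is connected, the set $T_K=\{\tau:u_K(\tau)<v_K(\tau)\}$ is an interval containing the times of all its vertices. Outside this interval, $u_K$ increases and $v_K$ decreases at unit rate. It follows that each cone is connected and projects to an interval of times. The vertices of $K$ lie in the closures of both cones.

By Lemma~\ref{le:forced}(b), $v_K\le u_{K'}$ for $K\ne K'$, so the intervals $T_K$ are disjoint. Number the components $1,2,\dots$ from left to right, and choose $t_k\in T_k\cap(s,s')$. For $k<l$ we have $u_k(t_l)\ge v_l(t_l)>u_l(t_l)$, and similarly for $v$ and at $t_k$. Therefore
\begin{equation}\label{eq:nested}
\ol{Z_k^\pm}\cap\{\tau\ge t_l\}\subseteq Z_l^\pm,\qquad
\ol{Z_l^\pm}\cap\{\tau\le t_k\}\subseteq Z_k^\pm\qquad(k<l).
\end{equation}

The long edges are recorded by
\[
\omega(p)=\max_{i,j}\,(A_{ij}-\rho(p_i,p)-\rho(p,p_j))^+,\qquad O=\{p\in\Omega:\omega(p)>0\}.
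\]
For a vertex $x$, let $e_x$ be the maximum of $(A_{ij}-\rho_{ij})^+$ over the edges at $x$. Note that $e_x\le\omega(p_x)$.

For a colour $g$ covering the long edges, define the Lipschitz functions
\[
F_g(p)=\max_i(g(i)-\rho(p_i,p)),\qquad F'_g(p)=\min_j(g(j)+\rho(p,p_j)).
\]
Then $F_g-F'_g$ is a maximum over all edges, to which the edges that are not long contribute at most $0$. So at $p\in O$ it equals $\omega(p)$, and $F_g(p)$ is attained at a row which can be chosen independently of $g$. Fix one such colour $g_0$. Then $F_g-F_{g_0}$ takes finitely many values on $O$. Being continuous, it is constant on each connected component of $\ol O$.

Call a pair $G=(G^+,G^-)$ of Lipschitz functions on $\Omega$ \emph{admissible} if $G^+-G^-=\omega$ and $G^+-F_{g_0}$ is constant on each connected component of $\ol O$. It is enough to require that one of $G^\pm$ be Lipschitz. Indeed, they agree outside $O$, and on $\ol O$ they are locally translates of $F_{g_0}$ and $F'_{g_0}$, so we can check the other piece by piece along geodesics. Admissibility is self-dual. Put
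\[
g_G(i)=G^-(p_i)+e_i,\qquad g_G(j)=G^+(p_j)-e_j.
\]

\begin{lemma}\label{le:model}
\begin{itemize}
\item[(a)] If a colour $g$ covers the long edges, then $G=(F_g,F_g-\omega)$ is admissible. The function $g_G$ dominates $g$ and equals it on the ends of long edges.
\item[(b)] If $G$ is admissible, then $g_G(i)-g_G(j)\le\max(A_{ij},\rho_{ij})$ for all edges, with equality for long edges.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $F_g(p_j)\le g(j)+e_j$, with equality if $j$ meets a long edge. Rows with $p_i\in O$ are dual, since $G^-=F'_g$ on $O$. For the other rows, $g_G(i)=F_g(p_i)\ge g(i)$.

(b) For each vertex $x$, the value $g_G(x)$ lies between $G^-(p_x)$ and $G^+(p_x)$. If $e_i=0$, the Lipschitz property of $G^-$ gives the bound $\rho_{ij}$, and dually if $e_j=0$. The same bound holds if a geodesic from $p_i$ to $p_j$ contains a point outside $O$, since $G^+=G^-$ there. The remaining case includes all long edges. In it, $g_G-g_0$ has the same value at $i$ and $j$, by (a) applied to $g_0$.
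\end{proof}

A vector $S$ \emph{chooses} the cone $Z_k^{S_k}$ for each $k$. Let $\Pi(S)$ be the following system in $G$ and two real numbers $\mu_0,\mu_1$.
\begin{itemize}
\item[(P1)] $G$ is admissible.
\item[(P2)] $G^\pm-y$ is constant on the closure of each chosen cone $Z_k^\pm$.
\item[(P3)] On $X_b$, for $b=0,1$, the function $g_G$ dominates the prescribed values of $g$ plus $\mu_b$. Equality holds at ends of long edges, at rows in chosen cones $Z_k^+$, and at columns in chosen cones $Z_k^-$.
\end{itemize}

\begin{lemma}\label{le:Pi}
A suitable colour $g$ exists for $S$ if and only if $\Pi(S)$ is feasible. Moreover, for any single cone, \textup{(P1)} and \textup{(P2)} can be satisfied together. The function $\omega$ is nondecreasing upwards in each $Z_k^+$ and downwards in each $Z_k^-$.
\end{lemma}

\begin{proof}
We treat components of type $+$, the other type being dual. Let $g$ cover the long edges and the required edges of $K$, and take $G$ as in Lemma~\ref{le:model}(a). For an outer edge $(r,j)$ we have $A_{rj}=\rho_{rj}$, so $g_G=g$ at $r$ and $j$ by Lemma~\ref{le:model}. Hence
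\[
g(r)=G^-(p_r)+e_r\le G^+(p_r)\le G^+(p_j)+\rho_{rj}=g(r).
\]
It follows that $e_r=\omega(p_r)$, and that $G^+-y$ is constant along every geodesic from $p_r$ to $p_j$. Each $p\in Z_K^+$ lies on such a geodesic, with $r=i_{\tau_p}$. So $G^+-y$ takes finitely many values on the connected set $Z_K^+$, and it is constant. This proves that $\Pi(S)$ is necessary.

Applying the same argument to the colour $g^K$ from Lemma~\ref{le:forced}(c) proves the second assertion. It also shows that $e_r=\omega(p_r)$ for all outer edges $(r,j)$, whatever the true type. The third assertion follows, because in the cone $G^+$ grows upwards at unit rate and $G^-$ grows no faster.

Conversely, let $G$ solve $\Pi(S)$. Then $g_G$ covers the long edges, and it covers the outer edges since $e_r=\omega(p_r)$. It can violate only the inequalities for edges of $\Gamma$. In each component $K$ of type $+$, lower each row just enough to repair these. By (P2), $g_G$ differs on $K$ by a constant from the function obtained from $g^K$ by Lemma~\ref{le:model}(a). That function dominates $g^K$ and equals it on the columns of $K$, all of which meet outer edges. So after the repair, our function dominates a translate of $g^K$ on $K$, and it covers the required edges inside $K$. Finally, replace the values on $X_0$ and $X_1$ by the prescribed ones. By (P3), this leaves a colour covering all long and required edges.
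\end{proof}

We read $\Pi(S)$ as a system of difference constraints on the values of $G^+$, or equivalently of $G^-$. Its arcs are drawn as \emph{steps}. A \emph{free step} along a segment $pq$ outside $O$ expresses $G^\pm(p)-G^\pm(q)\le\rho(p,q)$. A \emph{rigid step} along a segment in $\ol O$, or in the closure of a chosen cone, expresses an equation. It can be taken in both directions with opposite weights. We draw $\mu_0$ to the left of $\Omega$ and $\mu_1$ to the right, and (P3) gives steps joining them to points $p_x$ on the two sides.

On each chosen cone and each connected component of $\ol O$, the pair $G$ is determined by one constant. A Lipschitz function $G^+$ on a closed subset of $\Omega$ extends to $\Omega$ by $q\mapsto\max_p(G^+(p)-\rho(p,q))$. Thus $\Pi(S)$ is equivalent to polynomially many difference constraints on these constants, the values at the points $p_x$, and $\mu_0,\mu_1$. The weights are minima of piecewise linear functions over pairs of polygons, so they are computable in polynomial time. Each constraint follows from a walk made of steps. Hence $\Pi(S)$ is infeasible if and only if there is a closed walk of negative weight. The same remarks apply to the systems below.

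\subsection{The upper and lower systems}
Let $\Omega^+$ be the part of $\Omega$ on or above the graph of
\[
\min\bigl(\max(H^-,\max\nolimits_kv_k),\ \min\nolimits_ku_k\bigr).
\]
It contains all cones $\ol{Z_k^+}$, and all points of $\Omega$ lying in no $Z_k^-$. Over $T_k$ its lower boundary is the graph of $u_k$. In particular, it meets the line $\tau=t_k$ inside $\ol{Z_k^+}$.

The \emph{upper system} for a set of indices asks for a Lipschitz function $G^+$ on $\Omega^+$ such that $G^+-F_{g_0}$ is locally constant on $\ol O\cap\Omega^+$ and $G^+-y$ is constant on $\ol{Z_k^+}$ for these indices. In it we allow free steps anywhere. The \emph{lower system} is dual.

\begin{lemma}\label{le:upper}
The upper system for the set of all indices is feasible, and so is the lower one.
\end{lemma}

\begin{proof}
Write $Z_k=\ol{Z_k^+}$, and measure weights for the function $G^+-y$. Then rigid steps in cones have weight zero. So do \emph{descending} free steps, those with $y_p-y_q\ge|\tau_p-\tau_q|$. Closed walks without cone steps have nonnegative weight. By Lemma~\ref{le:Pi}, so does any walk without cone steps from $Z_k$ to $Z_k$.

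Cut a closed walk at its cone steps and where it meets the lines $\tau=t_k$. By \eqref{eq:nested}, we may regard each piece as going from some $Z_k$ to some $Z_l$ with $|k-l|\le1$, the next piece starting in $Z_l$. It therefore suffices to show that a piece $P$ from $Z_k$ to $Z_{k+1}$ and a piece $Q$ from $Z_{k+1}$ to $Z_k$ have nonnegative total weight.

After adding descending steps, $P$ and $Q$ start on the upper boundary of $\Omega^+$, at points $a\in Z_k$ and $b\in Z_{k+1}$. They end on its lower boundary, over $T_{k+1}$ and $T_k$ respectively. If $\tau_a\le\tau_b$, the two walks must meet. Exchanging their tails gives a walk from $Z_k$ to $Z_k$ and a walk from $Z_{k+1}$ to $Z_{k+1}$.

If $\tau_a>\tau_b$, then $a\in Z_{k+1}$. This follows from \eqref{eq:nested} if $\tau_a\ge t_{k+1}$, and otherwise from the fact that $Z_{k+1}$ meets the upper boundary in a connected arc. Likewise $b\in Z_k$. So $P$ and $Q$ each have nonnegative weight.
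\end{proof}

\subsection{Dynamic programming}
A \emph{run} of $S$ is a maximal block of consecutive equal types, and a \emph{switch} separates two consecutive runs. The two constant vectors can be tested directly, so assume that $S$ has a switch. Let $a_q$ and $b_q$ be the indices of type $+$ and $-$ adjacent to the $q$th switch. For a solution of $\Pi(S)$, put
\[
\delta_q=(G^+-y)|_{Z^+_{a_q}}-(G^--y)|_{Z^-_{b_q}}.
\]

The \emph{frame} of the switch consists of the five runs on either side of it, as far as they exist. There are polynomially many possible frames. Let $\Pi_q$ be the system $\Pi(S)$ with only the cones in the frame chosen, and let $I_q$ be the set of values of $\delta_q$ in its solutions. This is a compact interval, possibly empty.

Restrict the upper system to the strip $t_{a_q}\le\tau\le t_{a_{q+1}}$, using the indices of type $+$ from $a_q$ to $a_{q+1}$. Let $J_q^+$ be the interval of values of $(G^+-y)|_{Z^+_{a_{q+1}}}-(G^+-y)|_{Z^+_{a_q}}$ in its solutions. Define $J_q^-$ dually, and let $J_q=J_q^+-J_q^-$. The intervals $I_q$ and $J_q$ can be computed from the frame.

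\begin{proposition}\label{pr:local}
The system $\Pi(S)$ is feasible if and only if there are numbers $\delta_q\in I_q$ with $\delta_{q+1}-\delta_q\in J_q$ for all $q$.
\end{proposition}

\begin{proof}
Necessity is clear. Suppose that $\Pi(S)$ is infeasible. Take a plane graph containing a negative closed walk, the boundaries of $\Omega$, $O$ and the cones, and the segments $\tau=t_k$. Add the vertical segment across $\Omega$ through each of its nodes. Among the negative simple cycles of steps along this finite graph, choose one, $\gamma$, enclosing the least area. Two steps along the same segment count as a cycle of area zero. Let $[\ell,\ell']$ be the range of times on $\gamma$.

By \eqref{eq:nested}, a chosen cone with $t_k\le\ell$ is contained, over $[\ell,\ell']$, in the last chosen cone of the same type with $t_k\le\ell$. The same holds on the right. Call a switch \emph{interior} if $t_{a_q},t_{b_q}\in(\ell,\ell')$. If at most two switches are interior, then $\gamma$ needs only the cones of seven consecutive runs. These lie in one frame, so some $I_q$ is empty. Assume from now on that at least three switches are interior.

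Let $P$ be the upper arc of $\gamma$, joining its highest leftmost point to its highest rightmost point. Let $Q$ be the lower arc, defined by the lowest such points. The rest of $\gamma$ consists of two side arcs, which may be trivial.

Let $W^-$ be the union of the closures of the chosen cones $Z_k^-$ and of the closures of \emph{all} the sets $O\cap Z_k^-$. By Lemma~\ref{le:Pi}, the vertical segment from any point of $W^-$ down to the lower boundary of $\Omega$ is made of rigid steps. Suppose that a node of $\gamma\setminus Q$ with time in $(\ell,\ell')$ lay in $W^-$. The segment below it crosses the interior of $\gamma$ before reaching $Q$, so it contains a rigid chord of $\gamma$. This chord splits $\gamma$ into two cycles of smaller area with the same total weight, which contradicts minimality.

Now $W^-$ is a union of closed cells of our subdivision, and no segment of the graph crosses a line $\tau=t_k$. Hence $\gamma\setminus Q$ avoids $W^-$ at all times in $(\ell,\ell')$. Dually, $\gamma\setminus P$ avoids the analogous set $W^+$ at these times. In particular, the side arcs use cones only at the times $\ell$ and $\ell'$.

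Let $q$ and $q'$ be the second and the second to last interior switches. There are indices $k<a_q$ and $k'>a_{q'}$ of type $-$ with $t_k,t_{k'}\in(\ell,\ell')$. Consider the part of $P$ from its first point at time $t_k$ to its last point at time $t_{k'}$. It avoids $W^-$, so its ends and all its rigid steps lie in $\Omega^+$. Retract it vertically onto $\Omega^+$. This moves only free steps and does not increase their weights. The result is a walk in the upper system for the indices of type $+$.

Let $P'$ be the part of this walk from its first point at time $t_{a_q}$ to its last point at time $t_{a_{q'}}$. It splits into crossings of the strips used to define $J_q^+,\dots,J_{q'-1}^+$, and walks that start and end on the same line $\tau=t_{a_n}$. The latter have nonnegative weight for $G^+-y$, by Lemma~\ref{le:upper}. By \eqref{eq:nested}, each crossing is a walk in the system of its strip. So the inequality expressed by $P'$ follows from the intervals $J_q^+,\dots,J_{q'-1}^+$. Construct $Q'$ from $Q$ dually.

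What remains of the modified cycle is a walk between $\ol{Z_{a_q}^+}$ and $\ol{Z_{b_q}^-}$ on the left, and a similar walk on the right. The left walk uses cones only at times between $\ell$ and $\max(t_{a_q},t_{b_q})$. By \eqref{eq:nested}, it needs only the cones in the frame of $q$, so the inequality that it expresses holds on $I_q$. Likewise, the inequality expressed by the right walk holds on $I_{q'}$. The four walks have negative total weight, so no numbers $\delta_q,\dots,\delta_{q'}$ satisfy the stated conditions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:window}]
For each frame, consider all initial parts of vectors $S$ that end with this frame. Let $R$ be the set of values $\delta_q$ that one of them allows under the conditions of Proposition~\ref{pr:local} up to the switch $q$. For a first switch, $R=I_q$. Otherwise $R$ is the union of the sets $(R'+J_{q-1})\cap I_q$, taken over the frames that can precede the given one, with $R'$ their sets. We compute these sets from left to right as unions of disjoint intervals. It remains to bound the number of intervals.

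Let $\pi_k^+$ and $\pi_k^-$ be the constants on the cones in solutions given by Lemma~\ref{le:upper}. Then $\pi^+_{a_{q+1}}-\pi^+_{a_q}\in J_q^+$, and dually. So after replacing $\delta_q$ by $\delta_q-\pi^+_{a_q}+\pi^-_{b_q}$, every $J_q$ contains $0$. Call the endpoints of the translated intervals $I_q$, over all frames, \emph{critical}. There are polynomially many of them.

For a single initial part of $S$, the allowed values of $\delta_q$ form an interval. We claim that if it is nonempty, it contains a critical value. Indeed, adding $J_{q-1}$ to the previous interval keeps its critical value. Intersecting with $I_q$ either keeps this value too or leaves an endpoint of $I_q$. Consequently every $R$ has polynomially many connected components. Their endpoints are sums of polynomially many of the numbers computed from the frames, so they have polynomial length.

The true vector of types is feasible. So either a constant vector is feasible, or the set $R$ of some last switch is nonempty. In the latter case, tracing back gives a vector $S$ satisfying Proposition~\ref{pr:local}. By Lemma~\ref{le:Pi}, there is a suitable colour $g$ for $S$, and we find it by solving difference constraints.
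\end{proof}

This completes the proof of Theorem~\ref{th:two}, and with it that of Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{APT} B.\ Aspvall, M.\ F.\ Plass, and R.\ E.\ Tarjan, A linear-time algorithm for testing the truth of certain quantified Boolean formulas, {\em Inform.\ Process.\ Lett.} {\bf 8} (1979), 121--123.

\bibitem{BL} I.\ B\'ar\'any and J.\ Lehel, Covering with Euclidean boxes, {\em European J.\ Combin.} {\bf 8} (1987), 113--119.

\bibitem{Barvinok} A.\ I.\ Barvinok, Combinatorial optimization and computations in the ring of polynomials, DIMACS Technical Report 93-13, 1993.

\bibitem{BFJTWW} A.\ Barvinok, S.\ P.\ Fekete, D.\ S.\ Johnson, A.\ Tamir, G.\ J.\ Woeginger, and R.\ Woodroofe, The geometric maximum traveling salesman problem, {\em J.\ ACM} {\bf 50} (2003), 641--664.

\bibitem{CRW} E.\ \c{C}ela, R.\ Rudolf, and G.\ J.\ Woeginger, On the Barvinok rank of matrices, presentation at the 2nd Aussois Workshop on Combinatorial Optimization, 1998.

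\bibitem{Develin} M.\ Develin, The moduli space of $n$ tropically collinear points in $\R^d$, {\em Collect.\ Math.} {\bf 56} (2005), 1--19.

\bibitem{DSS} M.\ Develin, F.\ Santos, and B.\ Sturmfels, On the rank of a tropical matrix, in {\em Combinatorial and Computational Geometry}, MSRI Publications 52, Cambridge University Press, 2005, 213--242.

\bibitem{Edmonds} J.\ Edmonds, Embedding into $\ell_\infty^2$ is easy, embedding into $\ell_\infty^3$ is NP-complete, {\em Discrete Comput.\ Geom.} {\bf 39} (2008), 747--765.

\bibitem{HK} H.\ Hirai and S.\ Koichi, On tight spans and tropical polytopes for directed distances, arXiv:1004.0415.

\bibitem{HJ} A.\ Hultman and J.\ Jonsson, The topology of the space of matrices of Barvinok rank two, {\em Beitr\"age Algebra Geom.} {\bf 51} (2010), 373--390.

\bibitem{Schrijver} A.\ Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

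\bibitem{Shitov7} Y.\ Shitov, The complexity of tropical matrix factorization, {\em Adv.\ Math.} {\bf 254} (2014), 138--156; arXiv:1205.7079.

\bibitem{Shitov3} Y.\ Shitov, Detecting matrices of combinatorial rank three, {\em J.\ Combin.\ Theory Ser.\ A} {\bf 126} (2014), 166--176.

\end{thebibliography}

\end{document}
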